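\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbf{F}_q}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{A short proof of Ha's theorem on irreducible polynomials with prescribed coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ha's asymptotic formula for the number of irreducible polynomials of degree $n$ over $\F$ with $r\le n/4$ coefficients prescribed in arbitrary positions. A double count of hyperplanes replaces the circle method, and the only non-elementary input is the Weil bound for multiplicative characters. The exponent in Ha's stated error term needs a correction when few coefficients are prescribed. We prove the formula as stated when $r\ge\sqrt n$, when $r\le3$, or when the constant term is prescribed. We prove a corrected formula in all cases, and show that the uncorrected one is false in general.
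\end{abstract}

\section{Introduction and Statement of Result}

How many coefficients of an irreducible polynomial over a finite field can be chosen in advance? Hansen and Mullen \cite{HM} conjectured that, apart from obvious exceptions, any one coefficient can. Wan \cite{wan} proved this outside finitely many cases, and Ham and Mullen \cite{HamM} checked the rest.

For several coefficients in arbitrary positions, Pollack \cite{pollack} reached $(1-\epsilon)\sqrt n$ coefficients in large degree $n$. Ha \cite{ha} then adapted Bourgain's work on the binary digits of primes \cite{bourgain} and obtained a positive proportion, which approaches $1/4$ as $q$ grows.

To state his formula, take a nonempty set $\I\subseteq\{0,\dots,n-1\}$ and elements $a_i\in\F$ for $i\in\I$. Put $r=|\I|$ and $\rho=r/n$. Let $\mathscr S$ consist of the monic polynomials of degree $n$ whose $T^i$-coefficient is $a_i$ for all $i\in\I$, and let $N$ be the number of irreducibles in $\mathscr S$. Set
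\[
\mathfrak S=\begin{cases}
1 & \text{if } 0\notin\I,\\
1+\frac1{q-1} & \text{if } 0\in\I \text{ and } a_0\ne0,\\
0 & \text{if } 0\in\I \text{ and } a_0=0.
\end{cases}
\]
Theorem 1.1 of \cite{ha} asserts that for $\rho\le1/4$, with absolute implied constants,
\begin{equation}\label{eq:ha}
N=\frac{\mathfrak Sq^{n-r}}n\left(1+O\left(\frac{\log_q(1/\rho)+1}{q^{\beta}}\right)\right)+O(q^{3n/4}),
\quad \beta=\frac1\rho-\frac4{1+\rho}.
\end{equation}

Ha's proof uses the circle method over $\F((1/T))$ and quotes Hayes's estimate \cite{hayes66} for exponential sums over irreducibles. So do the later variants of Moses \cite{moses} and Porritt \cite{porritt}. The proof given here rests on three observations.
\begin{enumerate}
\item $N$ is determined by the numbers of irreducibles in the hyperplanes that contain $\mathscr S$.
\item Each hyperplane is a union of at most $q^{n/2}$ progressions to a single modulus $g$, so the Weil bound applies to it directly. If $g$ is chosen of least degree, only one term survives in the sieve for coprimality to $g$. That term vanishes unless the coefficients of the hyperplane satisfy the linear recurrence given by $g$.
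\item Few vectors supported on $\I$ satisfy a short recurrence.
\end{enumerate}
We therefore need no additive characters, Laurent series, Farey arcs or overlapping covers, and we do not quote Hayes's estimate.

Several of the ingredients have earlier forms. In the second step, $g$ plays the part of the denominator in Dirichlet approximation, and combining the Weil bound with the Cauchy--Schwarz inequality is the method behind Hayes's estimate (see also \cite[Lemma 5]{pollack}). In the third step, the use of runs of zeros is due to Pollack, and the use of a block that meets $\I$ sparsely is due to Bourgain and Ha. We choose that block as Moses does \cite[Lemma 3.3]{moses}. What we add is the reduction to hyperplanes and their evaluation through the least modulus.

The result is the following.

\begin{thm}\label{thm:first}
Suppose that $\rho\le1/4$, and let $J=\lceil n/|\I\cup\{0\}|\rceil$. Then, with absolute implied constants,
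\[
N=\frac{\mathfrak Sq^{n-r}}n\left(1+O\left(\frac{\log_qJ+1}{q^{(1-3\rho)J}}\right)\right)+O(q^{3n/4}).
\]
\end{thm}

\begin{cor}\label{cor:ha}
Suppose that $\rho\le1/4$.
\begin{enumerate}
\item Formula \eqref{eq:ha} holds as stated if $0\in\I$, if $r\ge\sqrt n$, or if $r\le3$.
\item In all cases, \eqref{eq:ha} holds with $\beta$ replaced by $\beta r/(r+1)$.
\end{enumerate}
\end{cor}

The argument in \cite[Section 3]{ha} ends with the exponent $\frac{1-3\rho}{1+\rho}\lceil\frac n{r+1}\rceil$, which is smaller than $(1-3\rho)J$. Thus Theorem \ref{thm:first} contains the estimate obtained there, in its whole range. The exponent $\beta$ arises on replacing $\lceil n/(r+1)\rceil$ by $n/r$. This replacement is not valid in general, so some restriction in Corollary \ref{cor:ha}(1) is unavoidable.

\begin{thm}\label{thm:second}
Let $r\ge4$, let $d\ge4r$ be coprime to $q$, and put $n=(r+1)d-1$ and $\I=\{d-1,2d-1,\dots,rd-1\}$. For some choice of the $a_i$,
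\[
\left|N-\frac{q^{n-r}}n\right|\ge\frac{q^{n-r-d+1}}{2n}-2q^{3n/4}.
\]
Consequently \eqref{eq:ha} fails both as $d\to\infty$ with $q,r$ fixed and as $q\to\infty$ with $d,r$ fixed.
\end{thm}

Taking $d=4r$ gives $r\sim\sqrt n/2$, so the threshold $\sqrt n$ has the right order. Ha's existence results for $r\le\delta n$, and for $r\le(1/4-\epsilon)n$ with $q$ large, are unaffected. They follow from Theorem \ref{thm:first} because $(1-3\rho)J\ge1/(8\rho)$. We do not revisit the numerical ranges in \cite[Theorem 1.3]{ha}.

\subsection{Notation}

Since $1\le r\le n/4$, we have $n\ge4$. We put $m=\lfloor n/2\rfloor$. For $f\in\F[T]$, we write $f_i$ for its $T^i$-coefficient and $|f|=q^{\deg f}$, with $\deg0=-\infty$. The letter $\varpi$ denotes a monic irreducible, and $\mu$ and $\phi$ are the M\"obius and Euler functions of $\F[T]$. All implied constants are absolute.

Let $\M$ be the set of monic polynomials of degree $n$. For $A\subseteq\M$, let $\pi(A)$ be the number of irreducibles in $A$, and put $\pi_n=\pi(\M)$.

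A vector $c=(c_0,\dots,c_{n-1})\in\F^n$ defines the linear form
\[
\lambda_c(f)=\sum_{i<n}c_if_i .
\]
A monic polynomial $g$ \emph{annihilates} $c$ if $\lambda_c$ vanishes on all multiples of $g$ of degree less than $n$. In that case every monic multiple of $g$ also annihilates $c$.

Let $V$ be the space of the $q^r$ vectors $c$ supported on $\I$. For $c\in V$, put
\[
H_c=\Bigl\{f\in\M:\sum_{i\in\I}c_i(f_i-a_i)=0\Bigr\},
\qquad \Delta(c)=\pi(H_c)-\frac{\pi_n}q .
\]
An element of $\mathscr S$ lies in $H_c$ for all $q^r$ vectors $c$, and any other element of $\M$ does so for exactly $q^{r-1}$ of them. Hence $\sum_c\pi(H_c)=q^rN+q^{r-1}(\pi_n-N)$, that is,
\begin{equation}\label{eq:count}
N=\frac{q^{1-r}}{q-1}\sum_{c\in V}\Delta(c).
\end{equation}

\section{Preliminaries}

We begin with two standard facts. Let $g$ be monic and $\ell\ge0$. Following Hayes \cite{hayes65}, call two monic polynomials \emph{equivalent} if they are congruent modulo $g$ and agree in the $\ell$ coefficients that follow the leading one, missing coefficients being read as $0$. Under multiplication, the classes coprime to $g$ form an abelian group $G_{\ell,g}$ of order $q^\ell\phi(g)$. Its characters are extended by zero to the other classes.

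\begin{lem}[Weil Bound]\label{lem:weil}
Every nontrivial character $\chi$ of $G_{\ell,g}$ satisfies
\[
\Bigl|\sum_{\varpi\in\M}\chi(\varpi)\Bigr|\le\frac{\ell+\deg g+1}n\,q^{n/2}.
\]
\end{lem}

\begin{proof}
This is the usual consequence of Weil's Riemann Hypothesis for $L(u,\chi)$; see \cite[Chapitre 2]{rhin}. It is stated in this form in \cite[Lemma 3.1]{gor}.
\end{proof}

\begin{lem}\label{lem:standard}
We have $0\le q^n-n\pi_n\le2q^{n/2}$. If $h$ has degree $d\ge1$, then $|h|/\phi(h)\ll\log_qd+1$.
\end{lem}

\begin{proof}
The first claim follows from Gauss's identity $q^n=\sum_{j\mid n}j\pi_j$. For the second (compare \cite[Lemma 5]{porritt}), note that $h$ has at most $\min(q^j,d)/j$ monic irreducible factors of degree $j$. Therefore
\begin{align*}
\log\frac{|h|}{\phi(h)}=\sum_{\varpi\mid h}\frac1{|\varpi|}+O(1)
&\le\sum_{1\le j\le\log_qd}\frac1j+\sum_{j>\log_qd}\frac d{q^j}+O(1)\\
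&\le\log(\log_qd+1)+O(1).\qedhere
\end{align*}
\end{proof}

\subsection{Analysis on $V$}

For $0\le d<n/4$ and $e\in\{0,1\}$, let $E_{d,e}$ be the set of $c\in V$ such that $(c_1,\dots,c_{n-1})\ne0$ and $T^eh$ annihilates $c$ for some monic $h$ of degree $d$ with $h_0\ne0$.

\begin{lem}\label{lem:sparse}
The set $E_{d,e}$ is empty if $d<J$, and in any case $|E_{d,e}|\le q^{e+3\rho d}$.
\end{lem}

\begin{proof}
Suppose that $T^eh$ annihilates a vector $c$, where $h$ is monic of degree $D$ and $h_0\ne0$. Then
\[
h_0c_i+h_1c_{i+1}+\dots+h_Dc_{i+D}=0\qquad(e\le i<n-D).
\]
This recurrence can be run in both directions, so
\begin{equation}\label{eq:zeros}
\text{if $D$ consecutive terms of $c_e,\dots,c_{n-1}$ vanish, then all of them do.}
\end{equation}

Assume that $E_{d,e}$ contains a vector $c$. The recurrence forces $d\ge1$. The entries of $c$ strictly between two neighbouring elements of $\I\cup\{0,n\}$ vanish, so by \eqref{eq:zeros} these neighbours differ by at most $d$. Adding the differences gives $n\le d\,|\I\cup\{0\}|$, and hence $d\ge J$.

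The set $\{1,\dots,n-1\}$ contains $k=\lfloor(n-1)/(2d)\rfloor\ge2$ disjoint blocks of $2d$ consecutive integers, and $n\le2d(k+1)\le3dk$. One of these blocks, say $W$, has $|W\cap\I|\le r/k\le3\rho d$. Suppose that $c,c'\in E_{d,e}$, annihilated by $T^eh$ and $T^eh'$, agree on $W\cap\I$. Then $c-c'$ vanishes on $W$ and is annihilated by $T^ehh'$. By \eqref{eq:zeros} with $D=2d$, we get $c_i=c_i'$ for all $i\ge e$. So an element of $E_{d,e}$ is determined by its entries on $W\cap\I$, together with $c_0$ if $e=1$.
\end{proof}

\subsection{Analysis on $\pi(H)$}

Given $c\in\F^n$, consider the condition
\begin{equation}\label{eq:modulus}
\lambda_c(gh)=0\quad\text{for all $h$ with }\deg h<m.
\end{equation}
It imposes $m$ homogeneous linear equations on $g$, so it has a nonzero solution of degree at most $m$. Let $g_c$ be the monic solution of least degree. Since $2m\le n$, any annihilator of $c$ of degree at most $m$ satisfies \eqref{eq:modulus}. Hence \emph{no proper divisor of $g_c$ annihilates $c$}.

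\begin{lem}\label{lem:hyper}
Let $c\ne0$, $b\in\F$, $H=\{f\in\M:\lambda_c(f)=b\}$ and $g=g_c$. For monic $k\mid g$, let $\theta_k$ be the proportion of the multiples of $k$ in $\M$ that lie in $H$. Then
\[
\pi(H)-\frac{\pi_n}q=\frac{\mu(g)}{\phi(g)}\Bigl(\theta_g-\frac1q\Bigr)\pi_n+R,
\qquad|R|\le q^{3n/4}.
\]
Moreover, $\theta_g=1/q$ unless $g$ annihilates $c$.
\end{lem}

\begin{proof}
Put $\ell=n-m-\deg g\ge0$ and $G=G_{\ell,g}$. The elements of $\M$ equivalent to a given $f\in\M$ form the progression $\{f+gh:\deg h<m\}$. It has $q^m$ elements, and $\lambda_c$ is constant on it by \eqref{eq:modulus}. Thus $H$ is a union of $q^{n-1-m}\le q^{n/2}$ such progressions. Those coprime to $g$ define a set $B\subseteq G$ with $|B|\le q^{n/2}$.

Expand $\mathbf 1_B=\sum_\chi b_\chi\chi$ in characters of $G$. The trivial character has coefficient $|B|/|G|$. Parseval's identity gives $\sum|b_\chi|^2=|B|/|G|$, so $\sum|b_\chi|\le|B|^{1/2}\le q^{n/4}$ by the Cauchy--Schwarz inequality. Every $\varpi\in\M$ is coprime to $g$, and $\ell+\deg g+1\le n$. Summing the expansion over $\varpi\in\M$ and using Lemma \ref{lem:weil}, we obtain
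\begin{equation}\label{eq:B}
\Bigl|\pi(H)-\frac{|B|}{|G|}\pi_n\Bigr|\le q^{3n/4}.
\end{equation}

It remains to find $|B|/|G|$. For monic $k\mid g$, the $q^n/|k|$ multiples of $k$ in $\M$ form a translate of the space of multiples of $k$ of degree less than $n$. Unless $k$ annihilates $c$, the form $\lambda_c$ is nonzero on this space, and so $\theta_k=1/q$. In particular, $\theta_k=1/q$ for every proper divisor $k$ of $g$. Counting the elements of $H$ coprime to $g$ by inclusion and exclusion, we get
\[
q^m|B|=q^n\sum_{k\mid g}\frac{\mu(k)}{|k|}\theta_k
=\frac{q^n}{|g|}\left(\frac{\phi(g)}q+\mu(g)\Bigl(\theta_g-\frac1q\Bigr)\right).
\]
Divide by $q^m|G|=q^n\phi(g)/|g|$ and insert the result in \eqref{eq:B}.
\end{proof}

\section{Proof of Theorem \ref{thm:first}}

If $\mathfrak S=0$, then $T$ divides every element of $\mathscr S$ and $N=0$. So assume that $\mathfrak S\ge1$. We apply Lemma \ref{lem:hyper} to each term of \eqref{eq:count} with $c\ne0$. The remainders $R$ contribute at most $2q^{3n/4}$ to $N$ in absolute value.

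The main term comes from the vectors with $c_1=\dots=c_{n-1}=0$. The zero vector has $\Delta(0)=(1-1/q)\pi_n$ and contributes $q^{-r}\pi_n$. If $0\notin\I$, there is no other such vector. If $0\in\I$, there are $q-1$ others. For these, $g_c=T$, and $\theta_T=0$ because $a_0\ne0$, so $\Delta(c)=\pi_n/(q(q-1))+R$. Apart from the remainders, they contribute $q^{-r}\pi_n/(q-1)$. In both cases the total is $\mathfrak Sq^{-r}\pi_n$.

For any other $c\in V$, we have $\Delta(c)=R$ unless $g_c$ is squarefree and annihilates $c$. In that event write $g_c=T^eh$, with $e\in\{0,1\}$ and $h_0\ne0$, and put $d=\deg h$. Either $d\ge n/4$, or $c\in E_{d,e}$ and $d\ge J$ by Lemma \ref{lem:sparse}. In both cases Lemma \ref{lem:standard} gives
\[
|\Delta(c)-R|\le\frac{\pi_n}{(q-1)^e\phi(h)}\ll\frac{q^n}n\cdot\frac{\log_qd+1}{q^{d+e}}.
\]
When $d\ge n/4$, this is $O(q^{3n/4})$ and can be absorbed in $R$. When $d<n/4$, Lemma \ref{lem:sparse} allows at most $q^{e+3\rho d}$ vectors for each pair $(d,e)$. Therefore
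\begin{equation}\label{eq:final}
N=\mathfrak Sq^{-r}\pi_n
+O\Biggl(\frac{q^{n-r}}n\sum_{J\le d<n/4}\frac{\log_qd+1}{q^{(1-3\rho)d}}\Biggr)+O(q^{3n/4}).
\end{equation}

Since $1-3\rho\ge1/4$, the term $d=J+t$ of the sum is at most $(1+t)2^{-t/4}$ times the term $d=J$. The sum is thus $O\bigl((\log_qJ+1)q^{-(1-3\rho)J}\bigr)$. Finally, replacing $\pi_n$ by $q^n/n$ costs $O(q^{n/2})$ by Lemma \ref{lem:standard}. This proves Theorem \ref{thm:first}.\qed

\section{Comparison of Exponents and Proof of Theorem \ref{thm:second}}

\begin{proof}[Proof of Corollary \ref{cor:ha}]
We have $J\le2/\rho$, so $\log_qJ+1\ll\log_q(1/\rho)+1$. Also
\[
\beta=\frac{1-3\rho}{\rho(1+\rho)}=(1-3\rho)\,\frac n{r+r^2/n}.
\]
If $0\in\I$ or $r^2\ge n$, then $|\I\cup\{0\}|\le r+r^2/n$, and so $(1-3\rho)J\ge\beta$. If $r\le3$, then $J\ge n/4$ and the sum in \eqref{eq:final} is empty. This proves (1). Part (2) follows from $J\ge n/(r+1)$.
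\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Let $c$ be the indicator vector of $\I$. For $0\le i<n$, we have $c_i=1$ exactly when $i\equiv-1\pmod d$, so $g=T^d-1$ annihilates $c$. As $d\le m$, it satisfies \eqref{eq:modulus}. A monic $k$ of degree $j<d$ does not, because $\lambda_c(kT^{d-1-j})=1$. Hence $g_c=g$, and $g$ is squarefree because $d$ is coprime to $q$.

The form $\lambda_c$ takes a single value $b$ on the multiples of $g$ in $\M$. For this $b$, Lemma \ref{lem:hyper} applies with $\theta_g=1$ and gives
\[
\Bigl|\pi(H)-\frac{\pi_n}q\Bigr|\ge\frac{\pi_n}{2q^d}-q^{3n/4}.
\]
The hyperplane $H$ is the disjoint union of the $q^{r-1}$ sets $\mathscr S$ with $\sum_{i\in\I}a_i=b$. One of them therefore satisfies
\[
|N-q^{-r}\pi_n|\ge\tfrac12q^{1-r-d}\pi_n-q^{3n/4},
\]
and the stated inequality follows from Lemma \ref{lem:standard}.

Here $\mathfrak S=1$ and $\beta\ge n/r-4=d+(d-1)/r-4$. If \eqref{eq:ha} held, then comparing it with that inequality and dividing by $q^{n-r-d+1}/n$ would give
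\[
1\ll(\log_qn+1)\,q^{3-(d-1)/r}+n\,q^{(4r-3-(r-3)d)/4}.
\]
For $r\ge4$ and $d\ge4r$, both exponents are at most $-3/4$, and for fixed $r$ both decrease linearly in $d$. The right-hand side thus tends to $0$ in each of the two limits, a contradiction.
\end{proof}

\end{document}
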